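\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools,bbm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem*{theoremstar}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Sph}{\mathbb S}
\newcommand{\TT}{\mathbb T}
\newcommand{\one}{\mathbbm 1}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SH}{\mathrm{SH}}
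\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\cell}{\mathrm{cell}}
\newcommand{\AT}{\mathrm{AT}}
\newcommand{\Sdef}{\mathbb S^{\mathrm{def}}}
\newcommand{\Dec}{\mathrm{D\acute ec}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\SG}[1]{\mathbb S\langle #1\rangle}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator*{\colim}{colim}

\title{Galois reconstruction and the Borel deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the deformation of Borel equivariant homotopy theory to profinite groups and prove two Galois reconstruction theorems with no bound on cohomological dimension. For every field of characteristic zero, the deformation attached to the absolute Galois group is the completion of the Artin--Tate motivic category at the algebraic closure. For every field that contains $\Qb$ and has finitely many $p$-th power classes, we construct the whole $(p,\eta)$-complete cellular motivic category from the maximal pro-$p$ Galois group.
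\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Overview}
After completion at a prime $p$, the cellular motivic stable homotopy category over $\CC$ can be built without algebraic geometry. Gheorghe--Isaksen--Krause--Ricka \cite{GIKR} and Pstr\k{a}gowski \cite{Pst} construct it from the Adams--Novikov resolution of the sphere. Burklund--Hahn--Senger \cite{BHS} proved an analogous theorem for Artin--Tate motivic spectra over $\RR$. They called such a statement \emph{Galois reconstruction}, and asked to what extent it holds over a general field.

Two later papers are our starting point. Angelini-Knoll--Behrens--Belmont--Kong \cite{ABBK} attach to each finite group $G$ a deformation $\widehat{\SH}{}^{\mathrm{art}}_{G,p}$ of Borel $G$-spectra. For $G=C_2$ they identify it with the $a$-completion of the Artin--Tate category of $\RR$. Bachmann--Burklund--Xu \cite{BBX} reconstruct completed cellular categories over fields of small cohomological dimension. Before both, Positselski \cite{Pos} studied the corresponding question for motives with finite coefficients.

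The bound on the dimension comes from the method. The motivic theory is recovered by truncating an \'etale theory, and a truncation distinguishes the right classes only when Galois cohomology is concentrated in low degrees. Here we prove two theorems in which the dimension is arbitrary. The first extends the reconstruction theorem of \cite{ABBK} from $\RR$ to all fields of characteristic zero. The second reconstructs the entire cellular category of a field containing $\Qb$ whose maximal pro-$p$ Galois group is finitely generated. For it we use truncation only in dimension at most two, and reach higher dimensions by decomposing the Galois group.

\subsection{The main constructions}
All spectra are $p$-complete and all motivic spectra are $(p,\eta)$-complete. Let
\[
\Sdef=\Tot \tau_{\ge 2*}MU^{\otimes\bullet+1},
\]
a commutative algebra in filtered spectra, and let $\Syn$ be its category of $\eta$-complete modules. This is the topological model for cellular $\CC$-motivic spectra.

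For a profinite group $G$, let $\Syn^{BG}$ be the category of objects of $\Syn$ with a continuous $G$-action (Definition~\ref{def:borel}). For finite $G$ we show that the deformed sphere of \cite{ABBK} is $\Sdef$ with the \emph{trivial} action (Proposition~\ref{prop:trivial}). Thus $\Syn^{BG}$ extends their category to profinite groups.

Now let $G$ be a finitely generated pro-$p$ group. A \emph{model} of $G$ is an augmented commutative algebra in $\Syn$ obtained by the following rules (Definition~\ref{def:model}).
\begin{enumerate}
\item If $G$ has cohomological dimension at most $2$, take an explicit d\'ecalage $\SG{G}$ of the continuous cochains on $G$ with coefficients in $MU^{\otimes\bullet+1}$.
\item If $G=G_1*G_2$ is a free product, take the pullback over $\Sdef$ of models of the factors.
\item If $G$ has center $Z\cong\Z_p^r$, tensor a model of $G/Z$ with $\SG{\Z_p}^{\otimes r}$.
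\end{enumerate}
These rules involve only the group $G$ and classical homotopy theory.

\subsection{The main results}
For a field $k$, let $G_k$ be the absolute Galois group and $G_k(p)$ its maximal pro-$p$ quotient.

\begin{theoremstar}[Theorem~\ref{thm:cellular} and Corollary~\ref{cor:classification}]
Let $k$ be a field containing $\Qb$ with $k^\times/k^{\times p}$ finite. Then $G_k(p)$ has a model, and for every model $M$ there is a symmetric monoidal equivalence
\[
\SH(k)^{\cell}\simeq \Mod(\Syn;M).
\]
Two such fields have equivalent cellular categories, as commutative $\Syn$-algebras, if and only if their maximal pro-$p$ Galois groups are isomorphic.
\end{theoremstar}

The existence of a model uses the recent proof of the elementary type conjecture \cite{ETC}. The equivalence itself holds whenever a model exists, independently of that preprint.

\begin{theoremstar}[Theorem~\ref{thm:borel}]
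For every field $k$ of characteristic zero, there is a symmetric monoidal equivalence
\[
\bigl(\SH(k)^{\AT}\bigr)^\wedge_{\bar k}\simeq \Syn^{BG_k}.
\]
\end{theoremstar}

The left side is the category of descent data along $\Spec\bar k\to\Spec k$. For $k=\RR$ it is the $a$-complete category, so this case is the completed form of the theorem of \cite{ABBK}. The right side does not involve the cyclotomic character.

\subsection{Future work}
These results do not answer the question of Burklund--Hahn--Senger in full. The first theorem concerns cellular objects, and its hypotheses exclude function fields and nontrivial cyclotomic characters. The second has no hypothesis beyond the characteristic, but completion at $\bar k$ loses information. We do not know whether the uncompleted cellular or Artin--Tate category of an arbitrary field is determined by Galois data.

\subsection{Organization of the paper}
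Section~\ref{sec:top} contains the topological constructions. Section~\ref{sec:mot} states the motivic results that we use and reduces cellular categories to commutative algebras in $\Syn$. Section~\ref{sec:borel} proves the completed reconstruction theorem, and Section~\ref{sec:cell} proves the cellular one.

\subsection{Conventions and notation}
Categories are $\infty$-categories. We fix a prime $p$ and write $\Sp$ for $p$-complete spectra, with the completed tensor product. A filtered spectrum is an object $X$ of $\Sp^{\Fil}=\Fun(\Z^{\mathrm{op}},\Sp)$, with Day convolution. We put $\pi_{i,w}X=\pi_iX_w$ and $X_{-\infty}=\colim_wX_{-w}$. The structure maps define $\tau$, of bidegree $(0,-1)$.

For a commutative ring $B$, we write $\SH(B)$ for the $(p,\eta)$-complete motivic spectra over $B$, and $\SH(B)^{\cell}$ for the localizing subcategory generated by the spheres $S^{i,w}$. For a field $k$, the category $\SH(k)^{\AT}$ is generated by the objects $\Sigma^{i,w}\Spec L_+$ with $L/k$ finite. Fields have characteristic zero, apart from residue fields of valuations. We write $k(p)$ for the maximal pro-$p$ Galois extension of $k$. Cohomology of profinite groups is continuous, and free products are pro-$p$ free products.

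\section{Filtered spectra and profinite groups}\label{sec:top}

\subsection{D\'ecalage}
For a profinite set $T=\lim T_i$ and an object $X$ of a presentable stable category, put $C(T,X)=\colim_iX^{T_i}$. For a presentably symmetric monoidal stable category $\mathcal C$, put
\[
\mathcal C^T=\Mod(\mathcal C;C(T,\one)).
\]
Then $\Sp^T$ is the category of sheaves of $p$-complete spectra on $T$, and $\Syn^T\simeq\Syn\otimes\Sp^T$. For a commutative algebra $E$ in $\Sp^T$, define the filtered commutative ring spectrum
\[
\Dec(E)=\Tot\tau_{\ge2*}E^{\otimes\bullet+1}.
\]
Here tensor products are taken over $C(T,\Sph)$ and truncations are taken on underlying spectra. For $T$ a point, $\Dec(MU)=\Sdef$.

\begin{lemma}\label{lem:cech}
Let $E$ and $E'$ be commutative algebras in $\Sp^T$ that admit algebra maps to each other. Then every algebra map $E\to E'$ induces an equivalence $\Dec(E)\to\Dec(E')$, and any two induce homotopic equivalences.
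\end{lemma}

\begin{proof}
Let $\mathcal U\subseteq\CAlg(\Sp^T)$ be the full subcategory of algebras that admit a map from $E$. For $R\in\mathcal U$, the simplicial space $\Map(E^{\otimes\bullet+1},R)=\Map(E,R)^{\bullet+1}$ has contractible realization. Hence $E^{\otimes\bullet+1}\colon\Delta\to\mathcal U$ is coinitial, and $\Dec(E)\simeq\lim_{R\in\mathcal U}\tau_{\ge2*}R$. The algebra $E'$ defines the same subcategory $\mathcal U$. Any map $E\to E'$ is compatible with the two projections from this limit.
\end{proof}

\begin{lemma}\label{lem:CT}
The map $C(T,\Sdef)\to\Dec(C(T,MU))$ is an equivalence of filtered spectra. Its source is $\eta$-complete.
\end{lemma}

\begin{proof}
If $X$ has finitely generated free homotopy groups over $\Z_p$, then $\pi_tC(T,X)$ is the group of continuous functions $T\to\pi_tX$. So $C(T,-)$ commutes with the truncations of $MU^{\otimes s+1}$. It also commutes with finite limits and preserves connectivity. The normalized complex of $\pi_tMU^{\otimes\bullet+1}$ vanishes in cosimplicial degrees $s>t/2$. The fiber of $\Tot\to\Tot_s$ is therefore $s$-connective, both before and after applying $C(T,-)$ termwise. This proves the first statement. Each $C(T,\Sdef_w)$ is connective, so multiplication by $\eta$ has zero inverse limit. This proves the second.
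\end{proof}

\subsection{The Borel deformation}
Let $G$ be finite. In \cite{ABBK}, the deformed sphere $\Sph^{\mathrm{def}}_{G,p}$ is the totalization of $\tau_{\ge2*}MU[G]^{\otimes\bullet+1}$ in filtered Borel $G$-spectra. As an equivariant ring, $MU[G]$ is the function ring $F(G_+,MU)$. The category $\widehat{\SH}{}^{\mathrm{art}}_{G,p}$ consists of modules over $\Sph^{\mathrm{def}}_{G,p}$. The following argument uses the passage to a diagonal that appears in their comparison with the effective slice filtration.

\begin{proposition}\label{prop:trivial}
The commutative algebra $\Sph^{\mathrm{def}}_{G,p}$ is equivalent to $\Sdef$ with trivial action. The $(p,\eta)$-completion of $\widehat{\SH}{}^{\mathrm{art}}_{G,p}$ is $\Fun(BG,\Syn)$.
\end{proposition}

\begin{proof}
Truncation commutes with finite products, so
\[
\tau_{\ge2*}F(G_+,MU)^{\otimes s+1}\simeq F(G^{s+1}_+,\tau_{\ge2*}MU^{\otimes s+1}).
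\]
This is the diagonal of the bicosimplicial algebra $F(G^{r+1}_+,\tau_{\ge2*}MU^{\otimes s+1})$. Totalizing in $r$ gives $F(EG_+,\tau_{\ge2*}MU^{\otimes s+1})$. As a Borel spectrum this is $\tau_{\ge2*}MU^{\otimes s+1}$ with trivial action. Now totalize in $s$. The second statement follows because a module over a constant diagram of algebras is a diagram of modules.
\end{proof}

\begin{definition}\label{def:borel}
Let $G$ be a profinite group and $G^\bullet$ its bar construction, a simplicial profinite set. The \emph{Borel deformation} of $G$ is
\[
\Syn^{BG}=\Tot\Syn^{G^\bullet}.
\]
For a spectrum $X$, its \emph{continuous cochains} are $X^{BG}=\Tot C(G^\bullet,X)$.
\end{definition}

For finite $G$ we have $\Syn^{BG}=\Fun(BG,\Syn)$. For a commutative ring spectrum $X$ there are ring maps $X\to X^{BG}\to X$, given by the constants and by projection to cosimplicial degree zero.

\subsection{Models of pro-$p$ groups}
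Give $\Sp^{\Fil}$ the $t$-structure in which $Y$ is connective when each $Y_w$ is $2w$-connective. It is compatible with the tensor product, and its truncations are computed levelwise. In particular, a connective commutative algebra $Y$ has an algebra map to its zeroth homotopy object $Y^\heartsuit$, where $Y^\heartsuit_w=\Sigma^{2w}\pi_{2w}Y_w$.

\begin{construction}\label{con:W}
For a map $X\to Y$ of commutative ring spectra, form the pullback of filtered commutative rings
\[
W(X\to Y)=\tau_{\ge2*}Y\times_{(\tau_{\ge2*}Y)^\heartsuit}(\tau_{\ge2*}X)^\heartsuit .
\]
Its homotopy groups are
\begin{equation}\label{eq:W}
\pi_{i,w}W(X\to Y)=
\begin{cases}
0,& i<2w,\\
\pi_iX,& i=2w,\\
\pi_iY,& i>2w.
\end{cases}
\end{equation}
For a pro-$p$ group $G$, put
\[
\SG{G}=\Tot W\bigl(MU^{\otimes\bullet+1}\to(MU^{\otimes\bullet+1})^{BG}\bigr).
\]
Since $W(X=X)=\tau_{\ge2*}X$, this is an augmented commutative $\Sdef$-algebra. It is $\eta$-complete because each term is a module over $\tau_{\ge2*}MU$. We write $\TT=\SG{\Z_p}$.
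\end{construction}

\begin{definition}\label{def:model}
The \emph{models} of finitely generated pro-$p$ groups are the augmented commutative algebras in $\Syn$ obtained by finitely many applications of the following rules.
\begin{enumerate}
\item If $H^j(G;\FF_p)=0$ for $j>2$, then $\SG{G}$ is a model of $G$.
\item If $G=G_1*G_2$ with both factors nontrivial, and $M_i$ is a model of $G_i$, then $M_1\times_{\Sdef}M_2$ is a model of $G$.
\item If the center $Z$ of $G$ is isomorphic to $\Z_p^r$ with $r\ge1$, and $M$ is a model of $G/Z$, then $\TT^{\otimes r}\otimes M$ is a model of $G$.
\end{enumerate}
\end{definition}

\section{Motivic cochains of a field}\label{sec:mot}

\subsection{Recollections}
Let $k$ be a field containing $\Qb$, and fix a basis of $\Z_p(1)$. Put $K_*(k)=\lim_nK^M_*(k)/p^n$. The norm residue theorem \cite{Voe} shows that $k(p)$ has no mod $p$ Galois cohomology in positive degrees. It then gives ring isomorphisms
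\begin{equation}\label{eq:BK}
K^M_*(k)/p^n\cong H^*(G_k(p);\Z/p^n),
\end{equation}
which are the Kummer maps in degree one. The reduction maps from $\Z/p^n$ to $\Z/p$ are surjective on these groups, and $\{a,a\}=\{-1,a\}$ vanishes in them. Therefore, if $k^\times/k^{\times p}$ is finite, $K_*(k)\cong H^*(G_k(p);\Z_p)$ is a free $\Z_p$-module of finite total rank, with a basis of symbols.

We use the following results.

\begin{theorem}\label{thm:inputs}\leavevmode
\begin{enumerate}
\item \textup{(\cite{GIKR,Pst}; see also \cite{BHS}.)} There is a symmetric monoidal equivalence $\SH(\CC)^{\cell}\simeq\Syn$ that preserves bigraded spheres. It takes $\one\to MGL^{\otimes\bullet+1}$ to $\Sdef\to\tau_{\ge2*}MU^{\otimes\bullet+1}$.
\item \textup{(\cite{Man}; see \cite[\S1.3]{BBX}.)} Over any field of characteristic zero, $\one\to\Tot MGL^{\otimes\bullet+1}$ is an equivalence of $(p,\eta)$-complete motivic spectra.
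\item \textup{(\cite{Hoy,Voe}; see \cite[\S1.2]{BBX}.)} Over a field $k\supseteq\Qb$, multiplication gives a natural isomorphism
\[
\bigl(\pi_*MU^{\otimes s+1}\otimes_{\Z_p}K_*(k)\bigr)[\tau]\cong\pi_{*,*}MGL^{\otimes s+1}.
\]
Here $\pi_{2q}$ lies in bidegree $(2q,q)$ and $K_j(k)$ in bidegree $(-j,-j)$.
\item \textup{(\cite{Bac,BEO}.)} For a $\mathbb Q$-algebra $B$, \'etale realization is a colimit-preserving symmetric monoidal functor $\Rea$ from $\SH(B)$ to $p$-complete hypersheaves of spectra on the small \'etale site of $B$. It is natural in $B$ and takes an \'etale $B$-scheme to the sheaf that it represents. Over $\Qb$ it inverts $\tau$.
\end{enumerate}
\end{theorem}

In (4), realization factors through $\eta$-completion because $\eta$ becomes nilpotent \'etale locally.

\subsection{Cellular categories as module categories}
The next lemma is a standard form of the Barr--Beck theorem.

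\begin{lemma}\label{lem:affine}
Let $f^*\colon\mathcal C\to\mathcal D$ be a colimit-preserving symmetric monoidal functor between $(p,\eta)$-complete presentable stable categories. Suppose that $\mathcal C$ is generated by dualizable objects, that $\one/(p,\eta)$ is compact in both categories, and that the image of $f^*$ generates $\mathcal D$. Then the right adjoint $f_*$ satisfies the projection formula, and $\mathcal D\simeq\Mod(\mathcal C;f_*\one)$.
\end{lemma}

\begin{proof}
The objects $X/(p,\eta)$ with $X$ dualizable are compact generators of $\mathcal C$, and $f^*$ takes them to compact generators of $\mathcal D$. So $f_*$ is conservative and preserves colimits. The projection formula holds for dualizable objects, hence for all objects. Now apply \cite[Proposition~5.29]{MNN}.
\end{proof}

For a $\Qb$-algebra $B$, apply the lemma to base change $f^*\colon\SH(\Qb)^{\cell}\to\SH(B)^{\cell}$. We call $A(B)=f_*\one$ the \emph{motivic cochain algebra} of $B$. Thus
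\begin{equation}\label{eq:affine}
\SH(B)^{\cell}\simeq\Mod\bigl(\SH(\Qb)^{\cell};A(B)\bigr).
\end{equation}
The functor $A$ preserves finite products. By continuity of the motivic stable homotopy category, it also preserves filtered colimits.

Call a cellular object $X$ \emph{$MGL$-complete} if $X\to\Tot(X\otimes MGL^{\otimes\bullet+1})$ is an equivalence. Such objects are closed under finite limits and bigraded suspension. A map between them is an equivalence if it induces an isomorphism on $MGL_{*,*}$.

\begin{lemma}\label{lem:detect}
For a field $k\supseteq\Qb$, the algebra $A(k)$ is $MGL$-complete, and
\[
MGL_{*,*}A(k)\cong\bigl(\pi_*MU\otimes_{\Z_p}K_*(k)\bigr)[\tau].
\]
If $k^\times$ is $p$-divisible, then $\one\to A(k)$ is an equivalence.
\end{lemma}

\begin{proof}
By the projection formula, the spectrum of maps from $S^{i,w}$ to $A(k)\otimes MGL^{\otimes s+1}$ is the spectrum of maps from $S^{i,w}$ to $MGL^{\otimes s+1}$ over $k$. So the first two statements follow from Theorem~\ref{thm:inputs}(2) and (3). The last follows from them, since $K_*(k)=\Z_p$ in that case.
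\end{proof}

Taking $k=\CC$, we obtain $\SH(\Qb)^{\cell}\simeq\SH(\CC)^{\cell}\simeq\Syn$, and from now on we regard $A(B)$ as an algebra in $\Syn$. An embedding of $k$ in an algebraically closed field $\Omega$ gives an augmentation $A(k)\to A(\Omega)\simeq\Sdef$. Its homotopy class does not depend on $\Omega$, since any two choices embed in a third.

\section{Completed reconstruction over every field}\label{sec:borel}

\subsection{Trivializing the Galois action}
Call a ring $B$ \emph{split} if it is isomorphic to the ring $C(T,\Omega)$ of locally constant functions from a nonempty profinite set $T$ to an algebraically closed field $\Omega$. Then $T$ is the underlying space of $\Spec B$, and the small \'etale topos of $B$ is the topos of sheaves on $T$. The inclusion of clopen subschemes and \'etale realization give symmetric monoidal functors
\[
\Sp^T\longrightarrow\SH(B)^{\cell}\xrightarrow{\ \Rea\ }\Sp^T.
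\]
They are natural in $B$, and their composite is the identity.

Choose an embedding $\Qb\to\Omega$. By Lemma~\ref{lem:detect} we have $A(B)\simeq C(T,\Sdef)$, so \eqref{eq:affine} gives an $\Sp^T$-linear equivalence
\begin{equation}\label{eq:chosen}
\Syn^T\simeq\SH(B)^{\cell}.
\end{equation}
Under it, $\Rea$ is the functor $X\mapsto X_{-\infty}$. Indeed, over $\Qb$ realization factors through $\Syn[\tau^{-1}]\simeq\Sp$, and the general case follows by base change and $\Sp^T$-linearity.

The equivalence \eqref{eq:chosen} is visibly natural only for maps of $\Qb$-algebras. Galois descent requires more.

\begin{proposition}\label{prop:natural}
There is a symmetric monoidal equivalence $\Syn^T\simeq\SH(B)^{\cell}$ that is natural for all homomorphisms of split rings.
\end{proposition}

\begin{proof}
We make natural constructions, and use \eqref{eq:chosen} only to check that certain maps are equivalences. The first step follows \cite[Appendix~C]{BHS}.

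\emph{Step 1: a natural filtration.} Let $\mathcal F(B)$ be the fiber of $\Rea$ over the unit. It is the symmetric monoidal category of pairs $(Q,\phi)$, where $Q$ is cellular and $\phi\colon\Rea Q\simeq\one$. Let $\mathcal Q(B)$ be the full subcategory of $(\Z,\le)\times\mathcal F(B)$ on the triples $(w,Q,\phi)$ for which $Q$ is equivalent to $S^{0,w}$. It is a symmetric monoidal subcategory, natural in $B$.

For $w\le w'$ we have $\Sdef_{w-w'}\simeq\Sph$. By \eqref{eq:chosen} and Lemma~\ref{lem:CT}, realization induces an equivalence
\[
\Map(S^{0,w},S^{0,w'})\simeq\Map(\Rea S^{0,w},\Rea S^{0,w'}).
\]
Hence the projection $\mathcal Q(B)\to(\Z,\le)$ is fully faithful. It is essentially surjective because $\Rea S^{0,w}\simeq\one$. Its inverse is a natural symmetric monoidal functor $w\mapsto(Q^w,\phi^w)$, which extends to a natural colimit-preserving symmetric monoidal functor
\[
i^*\colon\Sp^{\Fil}\to\SH(B)^{\cell}.
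\]
The right adjoint is given by $(i_*E)_w=\map(Q^w,E)$. The trivializations $\phi^w$ give a lax symmetric monoidal transformation from $i_*E$ to the constant filtered spectrum on $\Rea E$. The standard spheres of $\Syn^T$ define another section of $\mathcal Q(B)\to(\Z,\le)$, necessarily equivalent to this one. So under \eqref{eq:chosen}, $i_*$ is the functor to underlying filtered spectra.

\emph{Step 2: the unit.} Let $N=\Rea MGL$, a commutative algebra in $\Sp^T$ that is natural in $B$. By \eqref{eq:chosen} and Theorem~\ref{thm:inputs}(1), the transformation of Step 1 identifies $i_*MGL^{\otimes s+1}$ with $\tau_{\ge2*}N^{\otimes s+1}$. Write $MU_T=C(T,MU)$. We obtain natural maps of filtered commutative rings
\[
i_*\one\longrightarrow\Dec(N)\longrightarrow\Dec(N\otimes MU_T)\longleftarrow\Dec(MU_T)\longleftarrow\Sdef .
\]
The equivalence \eqref{eq:chosen} identifies $N$ with $MU_T$. The first map is therefore an equivalence by Lemma~\ref{lem:CT}, and the middle two are equivalences by Lemma~\ref{lem:cech}. Inverting them gives a natural algebra map $\Sdef\to i_*\one$. For $B=\Qb$ this is the identification we already have, by the last assertion of Lemma~\ref{lem:cech}.

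\emph{Step 3: the equivalence.} The adjoint map $i^*\Sdef\to\one$ defines a natural symmetric monoidal functor
\[
\Mod(\Sp^{\Fil};\Sdef)\to\SH(B)^{\cell},\qquad X\mapsto i^*X\otimes_{i^*\Sdef}\one .
\]
By naturality along a chosen map $\Qb\to B$, this functor is $\eta$-completion followed by base change from $\SH(\Qb)^{\cell}$. In particular it factors through $\Syn$. Extending $\Sp^T$-linearly gives a natural functor $\Syn^T\to\SH(B)^{\cell}$. For each $B$ it agrees with \eqref{eq:chosen}, so it is an equivalence.
\end{proof}

\subsection{Descent from the algebraic closure}
Let $k$ be any field of characteristic zero. For a filtered colimit $B=\colim B_\alpha$ of finite \'etale $k$-algebras, put
\[
R(B)=\colim_\alpha\one^{\Spec B_\alpha}\in\CAlg(\SH(k)^{\AT}).
\]
Finite \'etale schemes are self-dual, so these are Artin--Tate objects and $R$ preserves tensor products. Define the \emph{completion at $\bar k$} to be
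\[
\bigl(\SH(k)^{\AT}\bigr)^\wedge_{\bar k}=\Tot\Mod\bigl(\SH(k)^{\AT};R(\bar k)^{\otimes\bullet+1}\bigr).
\]
For $k=\RR$, the algebra $R(\CC)$ is the cofiber of $a$. In that case the totalization is the category of $a$-complete objects, by \cite[Theorem~2.30]{MNN}.

\begin{theorem}[Completed Galois reconstruction]\label{thm:borel}
For every field $k$ of characteristic zero, there is a symmetric monoidal equivalence
\[
\bigl(\SH(k)^{\AT}\bigr)^\wedge_{\bar k}\simeq\Syn^{BG_k}.
\]
\end{theorem}

\begin{proof}
Let $B^s=\bar k^{\otimes_k(s+1)}$. By Galois theory, $B^s\cong C(G_k^s,\bar k)$ is split, and the simplicial profinite set underlying $\Spec B^\bullet$ is the bar construction $G_k^\bullet$.

Every finite \'etale $k$-scheme becomes a disjoint union of copies of the base over $B^s$. So base change is a functor $f^*\colon\SH(k)^{\AT}\to\SH(B^s)^{\cell}$, and it satisfies the hypotheses of Lemma~\ref{lem:affine}. By continuity, the natural map $R(B^s)\to f_*\one$ induces an equivalence on maps out of each compact generator, so it is an equivalence. Lemma~\ref{lem:affine} and Proposition~\ref{prop:natural} now give equivalences of cosimplicial symmetric monoidal categories
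\[
\Mod\bigl(\SH(k)^{\AT};R(\bar k)^{\otimes\bullet+1}\bigr)\simeq\SH(B^\bullet)^{\cell}\simeq\Syn^{G_k^\bullet}.
\]
Take totalizations.
\end{proof}

\section{Reconstruction of the cellular category}\label{sec:cell}

Call a field $k$ \emph{admissible} if it contains $\Qb$ and $k^\times/k^{\times p}$ is finite. Throughout this section $k$ is admissible and $G=G_k(p)$. By \eqref{eq:BK}, $G$ is finitely generated. We prove one proposition for each rule in Definition~\ref{def:model}.

\subsection{Cohomological dimension two}
We first map $A(k)$ to the cochains of the Borel deformation. The group $G$ fixes $\Qb$, so there is a map of cosimplicial $\Qb$-algebras
\[
C(G^\bullet,\Qb)\longrightarrow C(G^\bullet,k(p))\cong k(p)^{\otimes_k(\bullet+1)}.
\]
The functor $A$ takes it to an equivalence, by Lemma~\ref{lem:detect}. This gives a map of augmented commutative algebras
\begin{equation}\label{eq:descent}
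A(k)\longrightarrow\Tot C(G^\bullet,\Sdef).
\end{equation}

For $a\in k^\times$, the class $[a]\in\pi_{-1,-1}A(k)$ maps to an element detected in $H^1(G;\Z_p\{\tau\})$ by the Kummer character of $a$, up to a fixed unit. To see this, pass to mod $p^n$ motivic cohomology in weight one. On the rings in question this is $\tau^{\le1}R\Gamma_{\text{\'et}}(-,\mu_{p^n})$, and the descent map is the usual isomorphism $H^1_{\text{\'et}}(k,\mu_{p^n})\cong H^1(G,\mu_{p^n})$.

The following is a version of the low-dimensional reconstruction of \cite{BBX}, and the idea of truncating \'etale cobordism is theirs. We give a direct proof because we need an augmented equivalence, under a hypothesis on $G_k(p)$ alone.

\begin{proposition}\label{prop:cd2}
If $H^j(G;\FF_p)=0$ for $j>2$, then $A(k)\simeq\SG{G}$ as augmented commutative algebras.
\end{proposition}

\begin{proof}
Fix $s$, and put $X=MU^{\otimes s+1}$ and $Y=A(k)\otimes MGL^{\otimes s+1}$. By Theorem~\ref{thm:inputs}(3),
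\[
\pi_{*,*}Y=(\pi_*X\otimes K_*(k))[\tau].
\]
An element of $\tau^m\cdot\pi_{2q}X\otimes K_j(k)$ has bidegree $(i,w)=(2q-j,\,q-j-m)$, so that $i-2w=j+2m$. Hence
\begin{equation}\label{eq:Y}
\pi_{i,w}Y\cong\bigoplus_{0\le j\le i-2w}\pi_{i+j}X\otimes K_j(k).
\end{equation}
In particular $Y$ is connective, and the unit $\tau_{\ge2*}X\to Y$ induces an equivalence on $(-)^\heartsuit$.

Tensor the coaugmented cosimplicial algebra defining \eqref{eq:descent} with $MGL^{\otimes s+1}=\tau_{\ge2*}X$. This gives ring maps
\[
Y\longrightarrow\Tot C(G^\bullet,\tau_{\ge2*}X)\longrightarrow X^{BG},
\]
where the last term is a constant filtered ring. By connectivity the composite lifts canonically to $\tau_{\ge2*}X^{BG}$. Together with $Y\to Y^\heartsuit\simeq(\tau_{\ge2*}X)^\heartsuit$, the lift defines a map of filtered commutative rings
\[
c\colon Y\longrightarrow W(X\to X^{BG}).
\]
It is cosimplicial in $s$, and it is compatible with the maps from and to $\tau_{\ge2*}X$.

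Consider the multiplicative spectral sequence
\[
H^j(G;\Z_p)\otimes\pi_tX\Longrightarrow\pi_{t-j}X^{BG}.
\]
It is concentrated in the region where $j\le2$ and $t$ is even, so it degenerates. By our description of the classes $[a]$, the map
\[
\pi_*X\otimes K_*(k)\longrightarrow\pi_*X^{BG}
\]
takes $K_j(k)$ into filtration $j$ and induces the norm residue map on associated graded groups, up to units. It is therefore an isomorphism.

Now compare \eqref{eq:Y} with \eqref{eq:W}. For $i<2w$ both groups vanish, and for $i=2w$ both are $\pi_iX$. For $i=2w+1$, only $j=1$ contributes to $\pi_iX^{BG}$, and this summand occurs in \eqref{eq:Y}. For $i\ge2w+2$, all the summands with $j\le2$ occur. So $c$ is an equivalence. Totalize in $s$ and use that $A(k)$ is $MGL$-complete.
\end{proof}

\subsection{Free products}

\begin{proposition}\label{prop:free}
Suppose that $G=G_1*G_2$, and let $k_i\subseteq k(p)$ be the fixed field of $G_i$. Then $k_i$ is admissible with $G_{k_i}(p)=G_i$, and
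\[
A(k)\simeq A(k_1)\times_{\Sdef}A(k_2)
\]
as augmented commutative algebras.
\end{proposition}

\begin{proof}
The field $k(p)$ has no nontrivial Galois $p$-extension, so $k_i(p)=k(p)$. The group $G_i$ is a quotient of $G$, hence finitely generated, so $k_i$ is admissible. The inclusions of fields give an augmented map
\[
A(k)\longrightarrow A(k_1)\times_{A(k(p))}A(k_2)
\]
between $MGL$-complete objects, and $A(k(p))\simeq\Sdef$. In positive degrees, the cohomology of a free product with trivial coefficients is the direct sum of the cohomology of the factors \cite[\S4.1]{NSW}. By \eqref{eq:BK}, the sequence
\[
0\to K_*(k)\to K_*(k_1)\oplus K_*(k_2)\to K_*(k(p))\to0
\]
is exact. Lemma~\ref{lem:detect} shows that the map is an isomorphism on $MGL_{*,*}$, hence an equivalence.
\end{proof}

\subsection{Centers}
A subgroup of $G$ always comes from an extension of $k$, but a quotient need not come from a subfield. To split off the center we need subfields, and valuation theory provides them.

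\begin{theorem}\label{thm:val}
Let $F$ be a field containing $\Qb$.
\begin{enumerate}
\item \textup{(\cite{EK} for odd $p$, \cite{EN} for $p=2$.)} Suppose that $G_F(p)$ is not procyclic and has a nontrivial closed abelian normal subgroup. Then $F$ has a $p$-henselian valuation whose residue characteristic is not $p$ and whose value group is not $p$-divisible.
\item \textup{(\cite{Wad}.)} Let $v$ be a $p$-henselian valuation on $F$ with value group $\Gamma$ and residue field $\kappa$ of characteristic not $p$. Suppose that $v(t_1),\dots,v(t_r)$ form a basis of $\Gamma/p\Gamma$. Then inflation and multiplication give an isomorphism
\[
H^*(G_\kappa(p);\FF_p)\otimes\Lambda(t_1,\dots,t_r)\cong H^*(G_F(p);\FF_p).
\]
\end{enumerate}
\end{theorem}

We also use the standard fact that a homomorphism of pro-$p$ groups is an isomorphism if it induces an isomorphism on mod $p$ cohomology.

\begin{lemma}\label{lem:split}
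Suppose that $k$ has a $p$-henselian valuation $v$ with residue characteristic not $p$ and value group $\Gamma$. Let $r=\dim_{\FF_p}\Gamma/p\Gamma$. Then there is an admissible field $F_0$ with
\[
G\cong\Z_p^r\times G_{F_0}(p)\qquad\text{and}\qquad A(k)\simeq\TT^{\otimes r}\otimes A(F_0),
\]
the second as augmented commutative algebras.
\end{lemma}

\begin{proof}
The number $r$ is finite because $k$ is admissible. Let $F$ be a henselization of $k$. It has the same value group and the same residue field $\kappa$. By Theorem~\ref{thm:val}(2) and Lemma~\ref{lem:detect}, we have $G_F(p)\cong G$ and $A(k)\simeq A(F)$. The restriction of $v$ to $\Qb$ has a divisible value group $\Gamma_0$ and an algebraically closed residue field $\kappa_0$.

Lift a transcendence basis of $\kappa$ over $\kappa_0$ to elements $x_\alpha\in F$. On $\Qb(x_\alpha)$ the valuation is the Gauss valuation, with value group $\Gamma_0$. Let $F_0$ be the relative algebraic closure of $\Qb(x_\alpha)$ in $F$. It is henselian. Its value group is still $\Gamma_0$, since $\Gamma_0$ is divisible. By Hensel's lemma its residue field is separably closed in $\kappa$, so $\kappa$ is purely inseparable over it. Theorem~\ref{thm:val}(2) gives
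\[
H^*(G_{F_0}(p);\FF_p)\cong H^*(G_\kappa(p);\FF_p).
\]

Choose $t_1,\dots,t_r\in F^\times$ whose values form a basis of $\Gamma/p\Gamma$. Let $F_i$ be the relative algebraic closure of $\Qb(t_i)$ in $F$. The element $v(t_i)$ has infinite order in $\Gamma/\Gamma_0$. So the henselian field $F_i$ has residue field $\kappa_0$, and its value group modulo $\Gamma_0$ is a torsion-free group of rank one in which $v(t_i)$ is not divisible by $p$. It follows that $H^*(G_{F_i}(p);\FF_p)=\Lambda(t_i)$ and $G_{F_i}(p)\cong\Z_p$. By Proposition~\ref{prop:cd2}, $A(F_i)\simeq\TT$. By Lemma~\ref{lem:detect}, the classes $1$ and $[t_i]$ give an equivalence $\one\oplus S^{-1,-1}\simeq A(F_i)$.

Theorem~\ref{thm:val}(2) now shows that restriction
\[
G_F(p)\longrightarrow G_{F_0}(p)\times G_{F_1}(p)\times\dots\times G_{F_r}(p)
\]
induces an isomorphism on mod $p$ cohomology. So it is an isomorphism, and $F_0$ is admissible. The inclusions $F_i\subseteq F$ give a map of augmented algebras
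\[
A(F_0)\otimes A(F_1)\otimes\dots\otimes A(F_r)\longrightarrow A(F).
\]
Its source is a finite sum of suspensions of $A(F_0)$, so it is $MGL$-complete. On $MGL_{*,*}$ the map is induced by $\bigotimes_iK_*(F_i)\to K_*(F)$. This is a map of finitely generated free $\Z_p$-modules that is an isomorphism modulo $p$. Hence the map of algebras is an equivalence.
\end{proof}

\begin{proposition}\label{prop:center}
The center $Z$ of $G$ is isomorphic to $\Z_p^r$ for some $r\ge0$, and it is a direct factor of $G$. There is an admissible field $k'$ with $G_{k'}(p)\cong G/Z$ and an equivalence of augmented commutative algebras
\[
A(k)\simeq\TT^{\otimes r}\otimes A(k').
\]
\end{proposition}

\begin{proof}
We induct on the minimal number of generators of $G$. If $Z$ is trivial, take $k'=k$. If $G$ is nontrivial and procyclic, then $G\cong\Z_p$ because $H^1(G;\Z_p)\ne0$. In that case take $k'=\Qb$ and apply Proposition~\ref{prop:cd2}.

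In the remaining case, Theorem~\ref{thm:val}(1) and Lemma~\ref{lem:split} give $G\cong\Z_p^{m}\times G_{F_0}(p)$ and $A(k)\simeq\TT^{\otimes m}\otimes A(F_0)$, with $m\ge1$. The center of $G$ is the product of $\Z_p^m$ and the center of $G_{F_0}(p)$. Apply the inductive hypothesis to $F_0$.
\end{proof}

\subsection{The reconstruction theorem}
The last input is the elementary type conjecture, formulated in this form by Efrat \cite{Efr}.

\begin{theorem}[\cite{ETC}]\label{thm:ETC}
Let $F$ be a field containing a primitive $p$-th root of unity, with $G_F(p)$ finitely generated. Then $G_F(p)$, with its cyclotomic character, is of elementary type. That is, it is built from procyclic groups and Demushkin groups by finitely many free products and semidirect products $H\mapsto\Z_p\rtimes H$, where $H$ acts through its character.
\end{theorem}

For an admissible field the character is trivial and $G$ is torsion-free. Infinite Demushkin groups have cohomological dimension two. So $G$ has cohomological dimension at most two, or is a free product of two nontrivial subgroups, or has nontrivial center.

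\begin{theorem}[Cellular Galois reconstruction]\label{thm:cellular}
Let $k$ be a field containing $\Qb$ with $k^\times/k^{\times p}$ finite. Then $G_k(p)$ has a model. For every model $M$ there is an equivalence $A(k)\simeq M$ of augmented commutative algebras, and hence an equivalence of commutative $\Syn$-algebras
\[
\SH(k)^{\cell}\simeq\Mod(\Syn;M).
\]
\end{theorem}

\begin{proof}
We induct on the minimal number of generators of $G=G_k(p)$. By Proposition~\ref{prop:free}, the factors in a nontrivial free product decomposition of $G$ are the Galois groups of admissible fields, and they have fewer generators. By Proposition~\ref{prop:center}, the same holds for $G/Z$ when the center $Z$ is nontrivial, and then $Z\cong\Z_p^r$. So Theorem~\ref{thm:ETC} and the inductive hypothesis show that one of the rules of Definition~\ref{def:model} produces a model of $G$. This is the only use of Theorem~\ref{thm:ETC}.

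Let $M$ be any model of $G$, and consider the last rule used to construct it. For rule (1), we have $M\simeq A(k)$ by Proposition~\ref{prop:cd2}. For rule (2), the inductive hypothesis and Proposition~\ref{prop:free} give
\[
M=M_1\times_{\Sdef}M_2\simeq A(k_1)\times_{\Sdef}A(k_2)\simeq A(k).
\]
For rule (3), the inductive hypothesis and Proposition~\ref{prop:center} give $M\simeq\TT^{\otimes r}\otimes A(k')\simeq A(k)$. All these equivalences respect augmentations. The statement about categories follows from \eqref{eq:affine}.
\end{proof}

In particular, all models of $G_k(p)$ are equivalent, although Definition~\ref{def:model} involves choices.

\begin{corollary}\label{cor:classification}
Let $k$ and $k'$ be admissible fields. Then $\SH(k)^{\cell}$ and $\SH(k')^{\cell}$ are equivalent as commutative $\Syn$-algebras if and only if $G_k(p)\cong G_{k'}(p)$.
\end{corollary}

\begin{proof}
Isomorphic groups have the same models, which gives one direction. Conversely, an equivalence of $\Syn$-algebras gives $A(k)\simeq A(k')$, by applying right adjoints to the units. The map \eqref{eq:descent} induces a map of commutative $\FF_p$-algebras
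\[
A(k)_{-\infty}\otimes\FF_p\longrightarrow\FF_p^{BG}.
\]
By Lemma~\ref{lem:detect}, $A(k)_{-\infty}\otimes MU$ is the free $MU$-module on a basis of symbols for $K_*(k)$. So the source has homotopy groups $K^M_*(k)/p$, and the map is an equivalence by \eqref{eq:BK}. The cochain algebra with coefficients in $\overline{\FF}_p$ determines a $p$-profinite space \cite{Mandell}, \cite[\S3.1]{DAG}. Hence $A(k)$ determines $BG$ and its fundamental group $G$.
\end{proof}

\begin{example}
Any admissible field with $G_k(p)\cong\Z_p^d$, such as $\CC((t_1))\cdots((t_d))$, has cellular category $\Mod(\Syn;\TT^{\otimes d})$. More generally, suppose that $G_k(p)\cong\Z_p^a\times(\Z_p^b*\Z_p^c)$ with $b,c\ge1$. This group has cohomological dimension $a+\max(b,c)$, and
\[
\SH(k)^{\cell}\simeq\Mod\bigl(\Syn;\ \TT^{\otimes a}\otimes(\TT^{\otimes b}\times_{\Sdef}\TT^{\otimes c})\bigr).
\]
\end{example}

\end{document}
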